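\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prb}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}
\newtheorem{defi}[theo]{\bf Definition}

\title{Nested Cantor sets: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger and Moreira bounded from below the measure of the set of translations which send one Cantor set into another. We shorten their argument to a single covering of the excluded parameters by intervals, with the same constants and no auxiliary statement. The same covering gives the best bound in terms of the lengths of the holes, and it applies to sets which are deformed with the parameter.
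\end{abstract}

\section*{Introduction}

To select the parameters of a non-uniformly hyperbolic H\'enon attractor, one has to keep a thin Cantor set of critical values inside a Cantor set of positive measure. Berger \cite{Be} isolated the following model of this situation, and gave a sufficient condition involving the box dimension of the thin set.

\begin{prb}[\cite{Be}]\label{problem}
Given two Cantor sets $K,\tilde K\subset\R$, when does the inclusion $t+K\subset\tilde K$ hold for a set of parameters $t$ of positive Lebesgue measure?
\end{prb}

The main theorem of Berger and Moreira \cite[Theorem 2.1]{BM} is an explicit lower bound for this measure. It is designed for sets $\tilde K$ whose holes shrink fast, in the following sense.

\begin{defi}[\cite{BM}]
Let $0<p<1$. A compact subset of $\R$ satisfies condition $(\mathcal C_p)$ if the lengths $l_n$ of its holes satisfy $\sum_n l_n^p<\infty$.
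\end{defi}

They deduced the next two results, which they stated for regular Cantor sets $K$.

\begin{prop}\label{small}
Let $\tilde K$ be a Cantor set of positive measure satisfying $(\mathcal C_p)$, and let $K$ be a Cantor set of box dimension less than $1-p$. Then $\{t:\ t+\lambda K\subset\tilde K\}$ has positive measure for every small enough $\lambda>0$.
\end{prop}

For $\tau>2$, let $D_\tau$ be the set of diophantine numbers of order $\tau$, that is, of those $x$ for which $q^\tau|x-m/q|$ is bounded away from zero over $m\in\Z$ and $q\ge1$.

\begin{theo}\label{dio}
A Cantor set $K$ of box dimension less than $1-2/\tau$ satisfies $t+K\subset D_\tau$ for almost every $t$.
\end{theo}

The purpose of this note is to simplify the proof of the main theorem. The proof in \cite{BM}, which is the only one we know, attaches to each hole $I$ of $\tilde K$ the set $I-K$. It estimates the measure of this set in a separate proposition, by identifying it with a neighborhood of $K$. We replace $K$ by a cover \emph{before} subtracting. Only differences of two intervals then occur, and their lengths are known exactly.

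The original proof is already short and elementary, so the gain is modest: this is a simplification of the argument of \cite{BM}, not a new method. The exclusion of parameters hole by hole, and the scale at which $K$ is covered for each hole, are due to Berger and Moreira. Covering an arithmetic difference by differences of intervals is the classical way to show that $K_1-K_2$ has measure zero when the box dimensions of $K_1$ and $K_2$ add up to less than one \cite[Chapter 4]{PT}.

Section \ref{notations} fixes the notations. In section \ref{main} we state the theorem and recover the two applications above. Its proof, in section \ref{proof}, uses only the definitions. In section \ref{optimality} we show that the inequality on which this proof rests is optimal, and in section \ref{toy} we let both sets depend on the parameter.

\section{Notations and definitions}\label{notations}

\subsection{Intervals and holes}

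All intervals are bounded and nonempty, and $|I|$ is the length of $I$. We write $E-F=\{e-f:\ e\in E,\ f\in F\}$. For two intervals $I$ and $U$, the set $I-U$ is an interval with endpoints $\inf I-\sup U$ and $\sup I-\inf U$, so its length is $|I|+|U|$.

The \emph{holes} of a compact subset of $\R$ are the bounded components of its complement. Throughout, $K$ and $\tilde K$ are compact, $\diam K>0$, and
\[
\X:=\{t\in\R:\ t+K\subset\tilde K\}=\bigcap_{x\in K}(\tilde K-x).
\]
The set $\X$ is compact, hence measurable.

\subsection{Box fuzzy measure}

\begin{defi}\label{fuzzy}
Let $N(\epsilon)$ be the least number of open intervals of length $\epsilon$ needed to cover $K$. For $0\le d<1$, the \emph{$d$-box fuzzy measure} of $K$ is
\[
C_K:=\sup_{0<\epsilon\le\diam K}N(\epsilon)\,\epsilon^d .
\]
The \emph{box dimension} of $K$ is $\limsup_{\epsilon\to0}\log N(\epsilon)/\log(1/\epsilon)$.
\end{defi}

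Thus $C_{\lambda K}=\lambda^dC_K$ for $\lambda>0$, and $C_K$ is finite as soon as $d$ exceeds the box dimension. The constant $C_K$ of \cite{BM} is the one obtained when $d$ equals the box dimension.

\begin{rema}
For a regular (dynamically defined) Cantor set of class $C^{1+\alpha}$, the box and Hausdorff dimensions coincide \cite[Chapter 4]{PT}. This serves only to match our statements with those of \cite{BM}. No proof below uses regularity.
\end{rema}

\section{The main theorem and its applications}\label{main}

\begin{theo}[Berger--Moreira]\label{theo1}
Let $K$ be a compact set with finite $d$-box fuzzy measure $C_K$. Let $\tilde K=J\setminus\bigcup_nI_n$, where $J$ is a compact interval with $|J|\ge\diam K$ and $(I_n)_n$ is a countable family of open intervals, of lengths $l_n$. Put
\[
S:=\sum_{\{n:\ l_n>\diam K\}}(\diam K+l_n)\;+\;2C_K\sum_{\{n:\ l_n\le\diam K\}}l_n^{1-d}.
\]
Then
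\[
\leb(\X)\ \ge\ |J|-\diam K-S .
\]
In particular, $\X$ has positive measure if $S<|J|-\diam K$.
\end{theo}

\begin{rema}
Theorem 2.1 of \cite{BM} is the case where $K$ is a regular Cantor set of dimension $d$, $\tilde K$ is a Cantor set with convex hull $J=[0,\diam\tilde K]$, and the $I_n$ are its holes. The inequality $S<|J|-\diam K$ is assumed there, and it forces $C_K<\infty$ and $|J|>\diam K$. The further assumptions made there, $(\mathcal C_p)$ and $d<1-p$, are not needed.
\end{rema}

The two deductions below follow those of \cite{BM}.

\begin{proof}[Proof of Proposition \ref{small}]
Take $d=1-p$, so that $C_K<\infty$, and rescale $K$ to have diameter $1$. Apply Theorem \ref{theo1} to $\lambda K$, with $J$ the convex hull of $\tilde K$ and $I_n$ its holes. Since $|J|-\sum_nl_n=\leb(\tilde K)$, and $\lambda\le\lambda^dl_n^p$ whenever $l_n>\lambda$, we get
\[
\leb\{t:\ t+\lambda K\subset\tilde K\}\ \ge\ \leb(\tilde K)-\lambda-\lambda^d(1+2C_K)\sum_nl_n^p .
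\]
The right-hand side tends to $\leb(\tilde K)>0$ as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dio}]
Choose $d$ larger than the box dimension of $K$ with $\tau(1-d)>2$. Fix a compact interval $J$ longer than $\diam K$ and an integer $Q\ge1$. Remove from $J$ the open intervals of center $m/q$ and radius $q^{-\tau}$, for $m\in\Z$ and $q\ge Q$. For each $q$, at most $q|J|+3$ of them meet $J$.

Writing $m/q=Qm/(Qq)$, we see that every remaining point $x$ satisfies $|x-m/q|\ge(Qq)^{-\tau}$ for all $m\in\Z$ and $q\ge1$. So the remaining set $\tilde K$ lies in $D_\tau$. For $Q$ large,
\[
S\le2C_K\sum_{q\ge Q}(q|J|+3)(2q^{-\tau})^{1-d},
\]
which tends to $0$ as $Q\to\infty$. By Theorem \ref{theo1}, almost every $t$ with $t+K\subset J$ satisfies $t+K\subset D_\tau$. It remains to let $J$ increase to $\R$.
\end{proof}

\section{Proof of Theorem \ref{theo1}}\label{proof}

\begin{proof}
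For each $n$, let $\U_n$ be a finite cover of $K$ by intervals. The parameters $t$ with $t+K\subset J$ form an interval of length $|J|-\diam K$. If such a $t$ is not in $\X$, then $t+x\in I_n$ for some $n$ and some $x\in K$, so $t$ lies in one of the intervals $I_n-U$ with $U\in\U_n$. Adding their lengths gives
\begin{equation}\tag{$\star$}\label{star}
\leb(\X)\ \ge\ |J|-\diam K-\sum_n\sum_{U\in\U_n}(l_n+|U|).
\end{equation}
If $l_n>\diam K$, cover $K$ by its convex hull: the inner sum is $l_n+\diam K$. Otherwise, cover $K$ by $N(l_n)\le C_Kl_n^{-d}$ intervals of length $l_n$: the inner sum is at most $2C_Kl_n^{1-d}$.
\end{proof}

\begin{rema}[Comparison with the original proof]
The argument of \cite[\S3]{BM} goes through three intermediate statements. Fact 3.1 and Corollary 3.2 reduce the problem to the measures of the sets $I_n-K$, and Proposition 3.3 estimates these measures by two separate arguments. For a short hole, the interval is recentered, $I_n-K$ is reflected into a neighborhood of $K$, this is included in the neighborhood of a cover, and subadditivity is used a second time.

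Above, the sets $I_n-K$, the normalizations, the reflection and the neighborhoods do not occur, and subadditivity is used once. Long and short holes are handled by the same inequality \eqref{star}. They are distinguished only in order to write its right-hand side in terms of $S$.
\end{rema}

\section{Discussion on the optimality of inequality \eqref{star}}\label{optimality}

The covers in \eqref{star} are arbitrary, so we may look for the best ones. Let $(g_m)_m$ be the lengths of the holes of $K$, and for $l>0$ put
\[
\Phi(l):=l+\leb(K)+\sum_m\min(g_m,l).
\]
This is the classical expression for the measure of the $l/2$-neighborhood of $K$; see \cite[\S3.2]{Fa} for the case $\leb(K)=0$. Part (i) below can therefore also be read off from \cite[Corollary 3.2]{BM}. We derive it from \eqref{star} to show that nothing is lost by working with intervals only.

\begin{prop}\label{best}
\begin{enumerate}
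\item[(i)] For $\tilde K=J\setminus\bigcup_nI_n$ as in Theorem \ref{theo1},
\[
\leb(\X)\ge|J|-\diam K-\sum_n\Phi(l_n),
\]
and no choice of covers in \eqref{star} gives a better bound.
\item[(ii)] Let $\eta>0$, and let $(l_n)_{n\ge1}$ be positive numbers with $\sum_n\Phi(l_n)<\infty$. There is a Cantor set $\tilde K$, whose holes have lengths $(l_n)_n$, such that
\[
0<\leb(\X)\le\diam\tilde K-\diam K-\sum_n\Phi(l_n)+\eta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $I$ be an open interval of length $l$. Remove from the convex hull of $K$ the holes of length at least $l$; say there are $k$ of them. There remain $k+1$ compact intervals $U$, possibly reduced to points. They cover $K$ and have total length $\leb(K)+\sum_{g_m<l}g_m$. Hence $\sum_U(l+|U|)=\Phi(l)$, and \eqref{star} gives the bound.

These intervals $U$ are at distance at least $l$ from each other, so $I-t$ meets at most one of them. If it meets one, then it meets $K$, because the endpoints of $U$ belong to $K$ and the holes of $K$ inside $U$ are shorter than $l$. Thus $I-K$ is the disjoint union of the intervals $I-U$, and
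\begin{equation}\label{exact}
\leb(I-K)=\Phi(l).
\end{equation}
For any other cover $\U$ of $K$, the intervals $I-U$ with $U\in\U$ cover $I-K$, so their lengths add up to at least $\Phi(l)$.

(ii) Rescale so that $\diam K=1$. Choose $M$ with $\sum_{n>M}\Phi(l_n)<\eta$, and then $L>M+1+\sum_n\Phi(l_n)$. Let $(q_n)_n$ be a dense sequence of distinct points of $(0,L)$ with $q_n=n$ for $n\le M$. As in Denjoy's construction, insert an interval of length $l_n$ at $q_n$:
\[
a_n:=q_n+\sum_{\{j:\ q_j<q_n\}}l_j,\qquad I_n:=(a_n,a_n+l_n),\qquad J:=\Big[0,\,L+\sum_nl_n\Big].
\]
The closures of the $I_n$ are disjoint and lie in the interior of $J$, and their union is dense in $J$ because $(q_n)_n$ is dense in $(0,L)$. So $\tilde K:=J\setminus\bigcup_nI_n$ is a Cantor set with convex hull $J$ and holes $I_n$. By (i) and the choice of $L$, we have $\leb(\X)>0$.

The holes $I_1,\dots,I_M$ are at distance at least $1$ from each other and from the endpoints of $J$. Hence the sets $I_1-K,\dots,I_M-K$ are disjoint subsets of $\{t:\ t+K\subset J\}\setminus\X$. By \eqref{exact}, $\leb(\X)\le|J|-1-\sum_{n\le M}\Phi(l_n)$, which gives the upper bound.
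\end{proof}

\begin{rema}
If $\leb(K)=0$, $J$ is the convex hull of $\tilde K$ and the $I_n$ are its holes, then (i) involves neither covers nor dimensions:
\[
\leb(\X)\ \ge\ \leb(\tilde K)-\diam K-\sum_{m,n}\min(g_m,l_n).
\]
\end{rema}

\section{A toy model with moving Cantor sets}\label{toy}

In the dynamical situation behind Problem \ref{problem}, both sets change shape with the parameter. The parameters excluded by one hole then need not form a copy of a neighborhood of $K$. The proof of section \ref{proof} still applies, since it considers only one hole and one piece of $K$ at a time. We assume, as is usual in parameter exclusion, that the points of $K$ move at a definite speed relative to the holes.

\begin{prop}\label{moving}
For $t$ in an interval $T$, let $h_t\colon K\to\R$ be a map, and let $I_n(t)\subset(a_n(t),a_n(t)+l_n)$. Suppose that there is $v>0$ such that, for all $n$, all $x\in K$ and all $s,t\in T$,
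\[
\big|\big(h_t(x)-a_n(t)\big)-\big(h_s(x)-a_n(s)\big)\big|\ \ge\ v\,|t-s| .
\]
Let $\U_n$ be finite covers of $K$ by intervals which meet $K$, and put $w(U):=\sup_{t\in T}\diam h_t(K\cap U)$. Then the set of $t\in T$ for which $h_t(K)$ meets $\bigcup_nI_n(t)$ has outer measure at most
\[
\frac1v\sum_n\sum_{U\in\U_n}\big(l_n+w(U)\big).
\]
\end{prop}

\begin{proof}
Fix $n$ and $U\in\U_n$. If $h_t(x)\in I_n(t)$ and $h_s(y)\in I_n(s)$ with $x,y\in K\cap U$, then
\[
v|t-s|\le\big|\big(h_t(x)-a_n(t)\big)-\big(h_s(y)-a_n(s)\big)\big|+|h_s(y)-h_s(x)|\le l_n+w(U).
\]
So the parameters excluded by the pair $(n,U)$ lie in an interval of length $(l_n+w(U))/v$. We conclude by adding these lengths.
\end{proof}

For $h_t(x)=x+t$ and fixed holes, this is \eqref{star}. Proposition \ref{moving} remains a model: we do not claim that the H\'enon family satisfies its hypotheses.

\end{document}
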